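# A SHORT PROOF OF THE INVERSE THEOREM FOR REGULAR VARIATION OF LINEAR FILTERS AND OF THE CANCELLATION PROPERTY FOR σ-FINITE MEASURES

Claude

*Autonomous unpublished manuscript*

Jacobsen, Mikosch, Rosiński and Samorodnitsky showed that regular variation passes from the output of a multiplicative filter back to its input precisely when the Mellin transform of the filter has no zeros on a certain vertical line. We give a short proof of this theorem, and of the cancellation theorem behind it, under the original hypotheses. Both follow from one lemma, which is obtained by integrating an explicit identity and applying the continuity theorem for characteristic functions. The proof uses no generalized functions and no Tauberian theorem, and no subsequential limits have to be identified.

**1. Introduction.** Regular variation is the standard way of describing power-like tails; see [2]. A measure $\nu$ on $(0,\infty)$ has a *regularly varying tail with exponent* $\alpha>0$ if $\nu(x,\infty)$ is positive and finite for large $x$ and

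$$\lim_{x\to\infty}\frac{\nu(\lambda x,\infty)}{\nu(x,\infty)}=\lambda^{-\alpha}\qquad\text{for all }\lambda>0. \tag{1.1}$$

The *multiplicative convolution* $\nu\circledast\rho$ of two $\sigma$-finite measures on $(0,\infty)$ is the image of $\nu\times\rho$ under the map $(z,y)\mapsto zy$. Thus,

$$(\nu\circledast\rho)(x,\infty)=\int_0^\infty\nu(x/y,\infty)\,\rho(dy)=\int_0^\infty\rho(x/z,\infty)\,\nu(dz). \tag{1.2}$$

One thinks of $\nu$ as an input, of $\rho$ as a filter and of $\nu\circledast\rho$ as the output. The following examples are taken from Jacobsen, Mikosch, Rosiński and Samorodnitsky [6].

EXAMPLE 1.1 (Products). If $Z$ and $Y$ are independent positive random variables with laws $\nu$ and $\rho$, then $YZ$ has law $\nu\circledast\rho$. When $Y$ has a finite moment of order greater than $\alpha$, regular variation with exponent $\alpha$ passes from $Z$ to $YZ$; see [3].

EXAMPLE 1.2 (Weighted sums). For i.i.d. positive random variables $Z_j$ with law $\nu$ and positive weights $\psi_j$, a heavy tail of $\sum_j\psi_jZ_j$ is approximated by $\sum_jP(\psi_jZ_j>x)$. This is (1.2) with $\rho=\sum_j\delta_{\psi_j}$.

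EXAMPLE 1.3 (Stochastic integrals). Integrate a function $f\ge0$ against a Lévy process whose Lévy measure on $(0,\infty)$ is $\nu$. The Lévy measure of the integral on $(0,\infty)$ is $\nu\circledast\rho$, where $\rho$ is the image of Lebesgue measure under $f$, restricted to $(0,\infty)$.

The *inverse problem* asks whether a regularly varying output must come from a regularly varying input. It is solved by the two central results of [6]: a cancellation theorem for outputs with an exact power density (Theorem 2.1 there), and the inverse theorem itself (Theorem 2.3 there). We prove both in full, as Theorems 2.2 and 3.1 below.

The argument in [6] has two stages. Cancellation is proved with tempered distributions, separately for $\alpha>0$, $\alpha=0$ and $\alpha<0$. The rescaled inputs are then shown to be vaguely relatively compact, an equation is derived for their subsequential limits, and cancellation identifies these limits. Damek, Mikosch, Rosiński and Samorodnitsky [5] extend the results to several dimensions. They shorten the first stage, and weaken its moment condition, by quoting Theorem 9.3 in [8], which is the core of Wiener's Tauberian theorem. They keep the second stage. The problem is also close to the Tauberian theorems for Mellin convolutions in [2], Chapter 4, which again rest on Wiener's theorem.

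We replace both stages by a direct computation. For a suitable function $p\ge0$, each function $e^{i\theta s}p(s)$ is an average of translates of an explicit integrable kernel. Integrating this identity expresses the Fourier transform of the input, weighted by $p$, in terms of the output. The weighted input is a finite positive measure, so the continuity theorem applies. A constant sequence of inputs gives cancellation for all real $\alpha$ at once. Translates of the ratio of the input tail to the output tail give the inverse theorem.

The individual devices are classical, and our contribution is to combine them in this way. Division by a Fourier transform on a compact set goes back to Wiener [10] (see also [7]), and the resulting kernel is the deconvolution kernel of Stefanski and Carroll [9]. Testing infinite measures against $e^{i\theta s}p(s)$ is Breiman's approach to local limit theorems; see [4], Chapter 10. Dividing by the comparison function and removing an average by monotonicity are standard in Tauberian theory [2]. The exponential change of measure, the preliminary tail estimates and the counterexample are adapted from [6], and are proved here.

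Apart from basic integration theory, we use two textbook facts.

*The continuity theorem* ([1], Sections 25 and 26). If the Fourier transforms of finite measures $\gamma_n$ on $\mathbb R$ converge pointwise to that of a finite nonzero measure $\gamma$, then $\int\phi\,d\gamma_n\to\int\phi\,d\gamma$ for every bounded Borel function $\phi$ that is continuous $\gamma$-a.e.

*Potter's bounds* ([2], Theorem 1.5.6). If $H$ is a regularly varying tail with exponent $\alpha$ and $\eta>0$, then for all sufficiently large $B$,

$$\frac{H(x/y)}{H(x)}\le2\,(y^{\alpha-\eta}\vee y^{\alpha+\eta})\qquad\text{whenever }x\ge B\text{ and }x/y\ge B. \tag{1.3}$$

Section 2 contains the lemma and the cancellation theorem. We prove the inverse theorem in Section 3 and illustrate it with products in Section 4. Throughout, $*$ is additive convolution, Leb is Lebesgue measure and $0\cdot\infty=0$.

**2. A continuity lemma and the cancellation property of measures.** All the Fourier analysis that we need is in the following statement.

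LEMMA 2.1. *Let $\mu$ be a probability measure on $\mathbb R$ with finite variance whose characteristic function $\chi$ has no real zeros. Let $m_n$ be $\sigma$-finite measures on $\mathbb R$ such that $m_n*\mu$ has a Lebesgue density $g_n$. If the $g_n$ are uniformly bounded and $g_n\to1$ pointwise, then $m_n(I)\to\mathrm{Leb}(I)$ for every bounded interval $I$.*

PROOF. Choose $\varepsilon>0$ so small that the integrable function

$$p(s)=\Bigl(\frac{\sin\varepsilon s}{\varepsilon s}\Bigr)^4=\int_{\mathbb R}e^{ius}w(u)\,du$$

is positive on the closure of $I$. Here $w$ is the density of the sum of four independent uniform random variables on $(-\varepsilon,\varepsilon)$, so $w$ is $C^2$ and has compact support. For $\theta\in\mathbb R$, put

$$k_\theta(s)=\int_{\mathbb R}e^{i(u+\theta)s}\,\frac{w(u)}{\chi(u+\theta)}\,du .$$

Since $\chi$ is $C^2$ and has no zeros, the fraction is $C^2$ with compact support. Two integrations by parts show that the bounded function $k_\theta$ is $O(s^{-2})$ as $|s|\to\infty$, hence integrable. By Fubini's theorem,

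$$\int_{\mathbb R}k_\theta(s+t)\,\mu(dt)=e^{i\theta s}p(s),\qquad s\in\mathbb R. \tag{2.1}$$

Integrate (2.1) with respect to $m_n$, which is allowed because $\int|k_\theta|g_n\,ds<\infty$, and also with respect to Lebesgue measure. Dominated convergence gives

$$\int e^{i\theta s}p(s)\,m_n(ds)=\int k_\theta(s)g_n(s)\,ds\ \longrightarrow\ \int k_\theta(s)\,ds=\int e^{i\theta s}p(s)\,ds .$$

The measures $p(s)\,m_n(ds)$ are therefore finite (take $\theta=0$), and their Fourier transforms converge to that of $p(s)\,ds$. Apply the continuity theorem with $\phi=1/p$ on $I$ and $\phi=0$ elsewhere. □

For $\alpha\in\mathbb R$, let $\nu_\alpha(dx)=\kappa x^{-\alpha-1}\,dx$ on $(0,\infty)$, where $\kappa=|\alpha|$ if $\alpha\ne0$ and $\kappa=1$ if $\alpha=0$. Following [6], we say that $\rho$ has the *cancellation property* with respect to $\nu_\alpha$ if $\nu=\nu_\alpha$ is the only $\sigma$-finite solution of

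$$\nu\circledast\rho=\nu_\alpha\circledast\rho. \tag{2.2}$$

We write $\|\rho\|_\alpha=\int_0^\infty y^\alpha\rho(dy)$.

THEOREM 2.2. *Let $\alpha\in\mathbb R$, and let $\rho$ be a nonzero $\sigma$-finite measure on $(0,\infty)$ with*

$$\int_0^\infty y^{\alpha-\delta}\vee y^{\alpha+\delta}\,\rho(dy)<\infty\qquad\text{for some }\delta>0. \tag{2.3}$$

*Then $\rho$ has the cancellation property with respect to $\nu_\alpha$ if and only if*

$$\int_0^\infty y^{\alpha+i\theta}\,\rho(dy)\ne0\qquad\text{for all }\theta\in\mathbb R. \tag{2.4}$$

*If this integral vanishes at $\theta_0$ and the real numbers $a,b$ satisfy $0<a^2+b^2\le1$, then*

$$\nu(dx)=\bigl[1+a\cos(\theta_0\log x)+b\sin(\theta_0\log x)\bigr]\,\nu_\alpha(dx) \tag{2.5}$$

*is a solution of* (2.2) *different from $\nu_\alpha$.*

PROOF. For a measure $\gamma$ on $(0,\infty)$, let $T\gamma$ be the image of $x^\alpha\gamma(dx)$ under the logarithm. The map $T$ is one-to-one, $T(\nu\circledast\rho)=T\nu*T\rho$, and $T\nu_\alpha=\kappa\,\mathrm{Leb}$. Define the probability measure

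$$\mu=\|\rho\|_\alpha^{-1}\,T\rho. \tag{2.6}$$

By (2.3), $\int e^{\delta|t|}\mu(dt)<\infty$, so $\mu$ has finite variance. Its characteristic function $\chi(\theta)$ is the integral in (2.4) divided by $\|\rho\|_\alpha$. With $m=\kappa^{-1}T\nu$, equation (2.2) becomes $m*\mu=\mathrm{Leb}$.

If (2.4) holds, then Lemma 2.1 with $m_n=m$ shows that $m$ and Leb agree on bounded intervals. Hence $m=\mathrm{Leb}$, that is, $\nu=\nu_\alpha$.

If $\chi(\theta_0)=0$, then $\theta_0\ne0$ and $\int e^{\pm i\theta_0(s-t)}\mu(dt)=0$ for all $s$. The nonnegative, nonconstant density $1+a\cos\theta_0s+b\sin\theta_0s$ therefore defines a solution $m\ne\mathrm{Leb}$ of $m*\mu=\mathrm{Leb}$. The corresponding $\nu$ is (2.5). □

**3. The inverse problem for multiplicative convolutions.** We now apply Lemma 2.1 to the ratio of the two tails.

THEOREM 3.1. *Let $\alpha>0$, and let $\rho$ be a nonzero $\sigma$-finite measure on $(0,\infty)$ satisfying* (2.3).

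(i) *Assume* (2.4). *Let $\nu$ be a $\sigma$-finite measure on $(0,\infty)$ such that $\nu\circledast\rho$ has a regularly varying tail with exponent $\alpha$ and*

$$\lim_{b\downarrow0}\limsup_{x\to\infty}\frac{\int_{(0,b]}\rho(x/z,\infty)\,\nu(dz)}{(\nu\circledast\rho)(x,\infty)}=0. \tag{3.1}$$

*Then $\nu$ has a regularly varying tail with exponent $\alpha$, and*

$$\lim_{x\to\infty}\frac{(\nu\circledast\rho)(x,\infty)}{\nu(x,\infty)}=\|\rho\|_\alpha. \tag{3.2}$$

(ii) *If* (2.4) *fails, there is a $\sigma$-finite measure $\nu$ whose tail is not regularly varying, although $\nu\circledast\rho$ has a regularly varying tail with exponent $\alpha$ and* (3.1) *holds.*

PROOF. Write $N(x)=\nu(x,\infty)$ and $H(x)=(\nu\circledast\rho)(x,\infty)$.

(i) Since $z>u$ and $y>v$ imply $zy>uv$,

$$N(u)\,\rho(v,\infty)\le H(uv),\qquad u,v>0. \tag{3.3}$$

Taking $v$ with $\rho(v,\infty)>0$, we see that $N(x)=O(H(x))$. Fix $B$ so large that $0<H<\infty$ and $N\le CH$ on $[B,\infty)$ for some constant $C$, and that (1.3) holds with $\eta=\delta/2$. Put

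$$r(x)=N(x)/H(x)\quad\text{for }x\ge B,\qquad r(x)=0\quad\text{for }0<x<B.$$

Then $0\le r\le C$, and it suffices to prove that $r(x)\to1/\|\rho\|_\alpha$.

We first show that

$$G(x):=\int_0^\infty r(x/y)\,y^\alpha\rho(dy)\to1\qquad\text{as }x\to\infty. \tag{3.4}$$

For $x\ge B$, split the first integral in (1.2) at $y=x/B$ and divide by $H(x)$. This gives

$$|G(x)-1|\le C\int_{y\le x/B}\Bigl|y^\alpha-\frac{H(x/y)}{H(x)}\Bigr|\,\rho(dy)+\frac{R(x)}{H(x)},$$

where $R(x)=\int_{y>x/B}N(x/y)\,\rho(dy)$. The first term tends to $0$ by (1.3), (2.3) and dominated convergence.

The quantity $R(x)$ is the $(\nu\times\rho)$-measure of $\{(z,y):zy>x,\ y>x/B\}$. Separating $z\le b$ from $z>b$, we get for every $b>0$

$$R(x)\le\int_{(0,b]}\rho(x/z,\infty)\,\nu(dz)+N(b)\,\rho(x/B,\infty).$$

The last term is $o(H(x))$. Indeed, if $N(b)<\infty$, it is $O(x^{-\alpha-\delta})$ by (2.3), while $x^{\alpha+\delta}H(x)\to\infty$ by (1.3) with $y=x/B$. If $N(b)=\infty$, then (3.3) forces $\rho(v,\infty)=0$ for large $v$, and the term eventually vanishes. Letting $b\downarrow0$ and using (3.1), we obtain $R(x)=o(H(x))$, and (3.4) follows.

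Now let $x_n\to\infty$, let $m_n(ds)=\|\rho\|_\alpha\,r(x_ne^s)\,ds$, and let $\mu$ be given by (2.6). The densities of $m_n*\mu$ are $G(x_ne^s)$. They are bounded by $C\|\rho\|_\alpha$ and tend to $1$ by (3.4). As the sequence $(x_n)$ is arbitrary, Lemma 2.1 yields

$$\lim_{x\to\infty}\frac1h\int_0^hr(xe^s)\,ds=\frac1{\|\rho\|_\alpha}\qquad\text{for every }h>0.$$

Both $N$ and $H$ are nonincreasing, so for $x\ge B$,

$$\frac{N(xe^h)}{H(x)}\le\frac1h\int_0^hr(xe^s)\,ds\le\frac{N(x)}{H(xe^h)}.$$

Since $H(xe^h)/H(x)\to e^{-\alpha h}$, we conclude that

$$e^{-\alpha h}\limsup_{x\to\infty}r(x)\le\frac1{\|\rho\|_\alpha}\le e^{\alpha h}\liminf_{x\to\infty}r(x).$$

Letting $h\downarrow0$ proves (3.2), and with it the regular variation of $N$.

(ii) Take $\nu$ from (2.5) with density $1+\cos(\theta_0\log x)$ relative to $\nu_\alpha$. By (2.2), $H(x)=\|\rho\|_\alpha x^{-\alpha}$. Direct integration gives

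$$N(x)=x^{-\alpha}(1+q(x)),\qquad q(x)=\operatorname{Re}\frac{\alpha x^{i\theta_0}}{\alpha-i\theta_0}\in(-1,1).$$

For $\lambda=e^{\pi/|\theta_0|}$, the ratio $N(\lambda x)/N(x)=\lambda^{-\alpha}(1-q(x))/(1+q(x))$ is a nonconstant periodic function of $\log x$. It has no limit, so $N$ is not regularly varying. Finally, for every $b>0$,

$$\int_{(0,b]}\rho(x/z,\infty)\,\nu(dz)\le\int_{y>x/b}N(x/y)\,\rho(dy)\le2x^{-\alpha}\int_{y>x/b}y^\alpha\rho(dy)=o(x^{-\alpha}), \tag{3.5}$$

which gives (3.1). □

REMARK 3.2. Condition (3.1) is necessary for the conclusion of part (i). If $N$ is regularly varying with exponent $\alpha$ and (3.2) holds, then Fatou's lemma gives

$$\liminf_{x\to\infty}\frac1{H(x)}\int_{y\le x/b}N(x/y)\,\rho(dy)\ge1\qquad\text{for every }b>0.$$

The integral over $y>x/b$ is therefore $o(H(x))$. The first inequality in (3.5), which holds for any $\nu$, now gives (3.1).

**4. The inverse problem for products.** The applications to Examples 1.1–1.3 in Sections 3–5 of [6] reduce to Theorem 3.1 and the counterexample (2.5), and these reductions are unaffected by the change of proof. As an illustration, we recover Theorem 4.2 of [6].

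COROLLARY 4.1. *Let $\alpha>0$, and let $Y>0$ satisfy $EY^{\alpha+\delta}<\infty$ for some $\delta>0$. The following statements are equivalent.*

(i) *$EY^{\alpha+i\theta}\ne0$ for all $\theta\in\mathbb R$.*

(ii) *Whenever $Z$ is independent of $Y$ and $YZ$ has a regularly varying right tail with exponent $\alpha$, so does $Z$.*

PROOF. We may take $\delta<\alpha$, so that the law $\rho$ of $Y$ satisfies (2.3). Assume (i), and let $Z$ be as in (ii). Let $\nu$ be the law of $Z$ restricted to $(0,\infty)$, so that $(\nu\circledast\rho)(x,\infty)=P(YZ>x)$. The numerator in (3.1) is at most $P(Y>x/b)=O(x^{-\alpha-\delta})$, which is $o(P(YZ>x))$. Part (i) of Theorem 3.1 gives the claim.

If (i) fails, take the measure $\nu$ from the proof of part (ii) of Theorem 3.1. Its tail decreases continuously from $\infty$ to $0$, so $\nu(b,\infty)=1$ for some $b>0$. Let $Z$ be independent of $Y$, with law the restriction of $\nu$ to $(b,\infty)$. The tail of $Z$ is not regularly varying, whereas $P(YZ>x)\sim x^{-\alpha}EY^\alpha$ by (1.2) and (3.5). □
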